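\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ques}[prop]{Question}

\newcommand{\N}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Complete conformal metrics of negative Ricci curvature]{A short proof of
the existence and uniqueness of complete conformal metrics of negative Ricci
curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{53C21, 35J60}

\keywords{Conformal geometry, Loewner--Nirenberg problem, Harnack inequality}

\begin{abstract}
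We give a short proof of the theorems of Gursky, Streets and Warren on the
$\sigma_k$-Ricci problem: on a compact manifold with boundary it has a unique
solution with given boundary values, and a unique solution which is complete on
the interior.  The gradient and second derivative estimates of the earlier
proofs, interior and boundary, are not needed.  We use instead an algebraic
lemma, by which an explicit function of the conformal factor solves a linear
uniformly elliptic equation.  The same lemma gives uniqueness among all complete
metrics, with no assumption that the conformal factor blows up.
\end{abstract}


\maketitle

\section{Introduction}

Throughout, $(M^n,g)$ is a smooth compact connected Riemannian manifold with
nonempty boundary and $n \geq 2$.  We write $M^\circ$ for its interior and $r$
for the distance to $\del M$.  Our subject is the following question.

\begin{ques}
Does the conformal class of $g$ contain a canonical metric of negative Ricci
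curvature which agrees with $g$ along $\del M$?  Does it contain one which is
complete on $M^\circ$?
\end{ques}

Gursky, Streets and Warren \cite{GSW} answered both parts by prescribing a
symmetric function of the Ricci tensor.  We give a simpler proof of their two
theorems, which use the following notation.

\begin{defn}
For a symmetric matrix $A$, let $\sigma_j(A)$ be the coefficient of $t^j$ in
$\det(I+tA)$.  The G\aa rding cone is $\Gamma_k^+ = \{A : \sigma_1(A), \dots,
\sigma_k(A) > 0\}$.  It is the component of $\{\sigma_k>0\}$ containing $I$.
\end{defn}

\begin{thm}[\cite{GSW}] \label{dirichlet}
Let $1 \leq k \leq n$.  Exactly one function $w \in C^\infty(M)$ vanishes on
$\del M$ and satisfies
\begin{equation} \label{main}
-g^{-1}\Ric(e^{2w}g) \in \Gamma_k^+, \qquad
\sigma_k\left[-g^{-1}\Ric(e^{2w}g)\right] = e^{2kw}.
\end{equation}
The same holds for arbitrary smooth boundary values.
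\end{thm}

When $k=n$ the first condition says that the Ricci curvature is negative.
Letting the boundary values tend to infinity leads to the main theorem.  Its
case $k=1$ goes back to Loewner--Nirenberg \cite{LN} and Aviles--McOwen
\cite{AM}.

\begin{thm}[\cite{GSW}] \label{complete}
Let $1 \leq k \leq n$.  There is exactly one solution $w \in C^\infty(M^\circ)$
of \eqref{main} for which $e^{2w}g$ is complete.  It satisfies
\begin{equation} \label{asymp}
\lim_{x \to \del M} (w + \ln r) = \frac12 \ln(n-1) + \frac{1}{2k}\ln\binom nk.
\end{equation}
\end{thm}

The last term of \eqref{asymp} is absent from the arXiv version of \cite{GSW}.
It vanishes when $k=n$, and it disappears for every $k$ if $\sigma_k$ is divided
by $\binom nk$.  With $\sigma_k$ as defined here and there it is necessary, as
the constant multiples of the hyperbolic metric on a ball show.

The proof in \cite{GSW} builds a subsolution from a distance function, which
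calls for an argument at the cut locus.  It then proves a boundary gradient
estimate and three boundary estimates for second derivatives.  It takes the
global $C^1$ and $C^2$ estimates from Gursky--Viaclovsky \cite{GV} and the local
ones from Guan \cite{Guan}, and finally applies the Evans--Krylov theorem.  Guan
had proved existence assuming that some conformal metric satisfies the cone
condition, and Yuan \cite{Y2, Y3} observed that a function without critical
points supplies such a metric.  Their combination is the shortest earlier route
to existence that we know, and it still rests on the interior and boundary
estimates for first and second derivatives.  So does the work of Duncan--Nguyen
\cite{DN}, which treats more general equations and recovers the case $k<n$.

We dispense with all of these estimates.  The equation is not differentiated
until the routine passage from $C^{2,\gamma}$ to $C^\infty$.  The main point is
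Lemma \ref{linear}: a suitable power of the conformal factor, or its logarithm,
solves a \emph{linear} uniformly elliptic equation with bounded coefficients.
Bounded solutions are therefore uniformly H\"older continuous.  This makes the
quadratic gradient term, which is critical for a function known only to be
bounded, a lower order perturbation.  One interpolation then leads from $C^0$ to
$C^{2,\gamma}$, in the interior and at the boundary alike.

Beyond linear Schauder theory we quote two estimates for elliptic equations, both
stated in section 2.  They are the Krylov--Safonov estimates for linear
equations, and the Evans--Krylov estimate in the Schauder form given to it by
Safonov.  Both belong to the general theory which the earlier proofs invoke
\emph{after} their $C^2$ estimates, and neither allows a quadratic gradient term.
We use no result about conformal curvature equations.

Lemma \ref{linear} has a second use.  The uniqueness arguments of \cite{GSW} and
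\cite{DN} concern solutions which tend to $+\infty$ at $\del M$, whereas Theorem
\ref{complete} assumes only completeness.  The Harnack inequality supplies the
missing implication (Lemma \ref{blowup}).

Several ingredients are borrowed.  The closest precedent for Lemma \ref{linear}
is in Sui--Wang \cite[Section 6]{SW}.  For $k<n$ they show that the same power
satisfies a one-sided linear inequality on $\mathbb R^n$.  They use this to study
entire solutions at infinity, and take existence and regularity from \cite{Guan}.
What we add is the two-sided statement for all $k$, and its use in place of the
derivative estimates.  The continuity path, the maximum principle and the
exhaustion by Dirichlet problems are those of \cite{GSW}, and the subsolution of
section 3 is Yuan's.  The collar barriers are variants of those in
\cite{LN, GSW, Y1}.  The uniform ellipticity of \eqref{main} is well known
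\cite{Guan, Y1}.  Writing a concave equation as a Bellman equation is standard,
and so is the use of a H\"older bound to control quadratic gradient terms, an
idea of Ladyzhenskaya and Ural'tseva (see \cite{Tru} for fully nonlinear
equations).

The paper is arranged as follows.  Section 2 fixes the equation and states the
results we quote, and section 3 gives the $C^0$ bound.  Section 4 contains the
linear equation, the $C^{2,\gamma}$ estimate and the proof of Theorem
\ref{dirichlet}.  Theorem \ref{complete} is proved in section 5, and section 6
comments on other curvature functions.  We do not revisit the application to
Poincar\'e--Einstein metrics given in \cite{GSW}.

\section{Setup for Theorem \ref{dirichlet}}

We identify symmetric tensors with matrices by means of orthonormal frames, and
put $\ip{A}{A'} = \tr(AA')$.  Fix $k$, let $\Gamma = \Gamma_k^+$, and define
\[
f = \Big(\sigma_k \Big/ \tbinom nk\Big)^{1/k} \ \text{ on } \Gamma, \qquad
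f = 0 \ \text{ outside } \Gamma.
\]
The following facts are classical \cite{CNS}.  The cone $\Gamma$ is open and
convex, and on it $f$ is smooth, concave and homogeneous of degree one, with
positive definite gradient $f'$.  On the space of all symmetric matrices $f$ is
continuous, $f(I)=1$, and $A \leq A'$ implies $f(A) \leq f(A')$.

For $Y \in \Gamma$ put $c_Y = 1/\tr f'(Y)$ and $P_Y = c_Y f'(Y)$, so that
$P_Y>0$ and $\tr P_Y=1$.  Concavity and Euler's identity give
\begin{equation} \label{support}
\ip{P_Y}{A} \geq c_Y f(A) \quad \text{for } A \in \overline\Gamma,
\quad \text{with equality if } A=Y.
\end{equation}
Taking $A=I$ shows that $0<c_Y\leq1$.  Next let
\[
T(A) = (n-2)A + (\tr A)\, g, \qquad
Q(\xi) = (n-2)\left(|\xi|^2 g - \xi\otimes\xi\right) \geq 0.
\]
The map $T$ is self-adjoint, and
\begin{equation} \label{elliptic}
g \leq T(P) \leq (n-1)g \quad \text{whenever } P \geq 0 \text{ and } \tr P=1.
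\end{equation}

For $t \in [0,1]$ let $\rho_t = (1-t)g - t\Ric(g)$ and
\[
W_t(u) = \rho_t + T(\N^2u) + Q(du).
\]
We study the equations
\begin{equation} \tag{$\star_t$}
f(W_t(u)) = e^{2u}.
\end{equation}
Since $f$ vanishes outside $\Gamma$, every solution has $W_t(u) \in \Gamma$.  The
conformal change formula reads $W_1(u) = -\Ric(e^{2u}g)$.  Hence $u$ solves
$(\star_1)$ if and only if
\begin{equation} \label{shift}
w = u + \frac{1}{2k}\ln\binom nk
\end{equation}
solves \eqref{main}.  Note that $(\star_1)$ says $f(-\hat g^{-1}\Ric(\hat g))=1$
for $\hat g=e^{2u}g$, so it is a condition on $\hat g$ alone.

A $C^2$ function is a \emph{subsolution} if $f(W_t(u)) \geq e^{2u}$, and a
\emph{supersolution} if $f(W_t(u)) \leq e^{2u}$.  It suffices that $W_t(u) \geq
e^{2u}g$, respectively $W_t(u) \leq e^{2u}g$.  In particular all large constants
are supersolutions for every $t$.

\begin{prop}[Maximum principle] \label{mp}
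Let $u$ be a subsolution and $v$ a supersolution of $(\star_t)$ on an open set $O
\subset M^\circ$.  If $\limsup (u-v) \leq 0$ at every point of $\overline O
\setminus O$, then $u \leq v$ on $O$.
\end{prop}

\begin{proof}
Otherwise $u-v$ has a positive maximum in $O$.  There $W_t(u) \leq W_t(v)$, so
$e^{2u} \leq f(W_t(u)) \leq f(W_t(v)) \leq e^{2v}$, which is absurd.
\end{proof}

Let $\Omega$ be the set of $t \in [0,1]$ for which $(\star_t)$ has a solution in
$C^\infty(M)$ vanishing on $\del M$.

\begin{lemma} \label{openness}
A $C^{2,\gamma}$ solution of $(\star_t)$ is smooth, up to the boundary if its
boundary values are smooth.  The set $\Omega$ is open and contains $0$.
\end{lemma}

\begin{proof}
At a solution the linearized operator has the form
\[
h \mapsto \ip{T(f'(W_t(u)))}{\N^2h} + \ip{b}{dh} - 2e^{2u}h.
\]
It is elliptic, so smoothness follows from the linear Schauder theory applied to
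difference quotients.  Its zeroth order coefficient is negative, so it is an
isomorphism from $\{h \in C^{2,\gamma}(M): h|_{\del M}=0\}$ to $C^\gamma(M)$.  The
implicit function theorem gives openness.  Finally $u=0$ solves $(\star_0)$.
\end{proof}

We close this section with the results we quote.  Here $B_s \subset \mathbb R^n$
is the ball of radius $s$ about the origin, and $|\cdot|_{l+\gamma;D}$ is the norm
of $C^{l,\gamma}(\overline D)$.

\begin{thm}[Krylov--Safonov; {\cite[Corollaries 9.24, 9.25]{GT}}] \label{KS}
Let $L = a^{ij}\del_i\del_j + b^i\del_i + c$ have measurable coefficients on
$B_2$, with $\Lambda^{-1}I \leq a \leq \Lambda I$ and $|b|,|c| \leq \Lambda$.
There are $\beta \in (0,1)$ and $C$, depending only on $n$ and $\Lambda$, such
that for $V \in C^{1,1}(\overline{B_2})$:
\begin{enumerate}
\item $|V|_{\beta;B_1} \leq C\left(|V|_{0;B_2} + \|LV\|_{L^\infty(B_2)}\right)$;
\item if $V \geq 0$ and $LV=0$, then $\sup_{B_1}V \leq C\inf_{B_1}V$.
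\end{enumerate}
\end{thm}

\begin{thm}[Evans, Krylov, Safonov; \cite{Saf}] \label{EK}
Let $D \subset \mathbb R^n$ be a smooth bounded domain, and let $\gamma>0$ be
sufficiently small in terms of $n$ and $\Lambda$.  Suppose that $V \in
C^{2,\gamma}(\overline D)$ vanishes on $\del D$ and solves
\[
\inf_Y \left\{ a_Y^{ij}(x)\,\del_i\del_jV + h_Y(x) \right\} = 0,
\]
where $Y$ runs over any index set, $\Lambda^{-1}I \leq a_Y \leq \Lambda I$ and
$|a_Y|_{1;D} \leq \Lambda$.  Then
\[
|V|_{2+\gamma;D} \leq C(n,\Lambda,\gamma,D)
\Big(|V|_{0;D} + \sup_Y |h_Y|_{\gamma;D}\Big).
\]
\end{thm}

We also use the interpolation inequality for H\"older norms on a bounded convex
domain \cite[Theorem A.5]{Hor}:
\begin{equation} \label{interp}
|u|_{l} \leq C\,|u|_{\beta}^{1-\tau}\,|u|_{2+\gamma}^{\tau}, \qquad
\tau = \frac{l-\beta}{2+\gamma-\beta}, \qquad \beta<l<2+\gamma.
\end{equation}

\section{Construction of Subsolutions}

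One smooth subsolution serves for all $t$.  The construction is taken from
\cite{Y2, Y3}.

\begin{lemma} \label{subsoln}
There is a function $\underline u \leq 0$ in $C^\infty(M)$ which is a subsolution
of $(\star_t)$ for every $t \in [0,1]$.
\end{lemma}

\begin{proof}
Take a Morse function on the double of $M$.  The double is connected and $n \geq
2$, so a diffeomorphism moves the finitely many critical points out of $M$.
After scaling and adding a constant, we obtain $h \in C^\infty(M)$ with $h \geq 0$
and $|dh| \geq 1$.  Put $\underline u = e^{ph} - \max_M e^{ph}$.  Since $Q \geq 0$
and $T(dh\otimes dh) \geq g$,
\[
W_t(\underline u) \geq \rho_t + pe^{ph}\left(p\,g + T(\N^2h)\right)
\geq g \geq e^{2\underline u}g
\]
for all $t$ once the constant $p$ is large.
\end{proof}

\begin{prop} \label{C0}
There is a constant $K$, independent of $t$, such that $|u| \leq K$ for every
solution $u \in C^\infty(M)$ of $(\star_t)$ vanishing on $\del M$.
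\end{prop}

\begin{proof}
Use Proposition \ref{mp} to compare $u$ with $\underline u$ and with a large
constant.
\end{proof}

\section{Proof of Theorem \ref{dirichlet}}

When $k=1$, the Yamabe substitution $U = e^{(n-2)u/2}$ removes the gradient term
from the equation.  For general $k$ we use the exponent
\[
\alpha = \frac{(n-2)(n-k)}{n+k(n-2)} \geq 0,
\]
which moves the gradient term onto $\del\Gamma$.  The next lemma shows that this
is enough.

\begin{lemma} \label{linear}
Let $u$ solve $(\star_t)$ on a region where $u \leq K$ and $|\rho_t| \leq K$.
Define a positive function $U$ by
\[
U = e^{\alpha u} \ \text{ if } \alpha>0, \qquad
U = K+1-u \ \text{ if } \alpha=0.
\]
Then $\ip{a}{\N^2U} = qU$, where the tensor $a$ and the function $q$ are
continuous, $g \leq a \leq (n-1)g$, and $|q| \leq C(n,K)$.
\end{lemma}

\begin{proof}
Put $H = \N^2u + \alpha\,du\otimes du$, and split $W = W_t(u)$ as $W = X+Z$ with
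\[
X = \rho_t + T(H), \qquad Z = Q(du) - \alpha\,T(du\otimes du).
\]
The eigenvalues of $Z$ are $-(n-1)\alpha|du|^2$, once, and $(n-2-\alpha)|du|^2$,
$n-1$ times.  By the choice of $\alpha$ they form a nonnegative multiple of
$(k-n,k,\dots,k)$.  At this vector $\sigma_j = \binom nj k^{j-1}(k-j)$, which is
positive for $j<k$ and zero for $j=k$.  Hence $Z \in \del\Gamma$.

This has two consequences.  First, $\ip{P_W}{Z} \geq 0$ by \eqref{support}, so
\[
\ip{P_W}{X} \leq \ip{P_W}{W} = c_We^{2u} \leq e^{2u}.
\]
Second, the positive part $X_+$ of $X$ is nonzero, since $X \leq 0$ would give
$e^{2u} = f(W) \leq f(Z) = 0$.  So $P' = X_+/\tr X_+$ satisfies $\ip{P'}{X}>0$.

Let $P$ be the first point of the segment from $P_W$ to $P'$ at which $\ip PX
\geq 0$.  It depends continuously on the point of $M$, and
\[
P \geq 0, \qquad \tr P = 1, \qquad 0 \leq \ip PX \leq e^{2u}.
\]
Put $a = T(P)$, which has the stated bounds by \eqref{elliptic}.  Then
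\[
|\ip aH| = |\ip{P}{X-\rho_t}| \leq e^{2K}+K.
\]
If $\alpha>0$ we have $\N^2U = \alpha UH$.  If $\alpha=0$ we have $\N^2U=-H$ and
$U \geq 1$.  In both cases $q = \ip{a}{\N^2U}/U$ is bounded as claimed.
\end{proof}

We now treat the interior and the boundary together.  In a coordinate chart about
an interior point let $G_s = B_s$.  In a chart about a boundary point, in which
$M$ is given by $x_n \geq 0$, let $G_s = B_s \cap \{x_n>0\}$.  We assume that the
chart contains $\overline{G_2}$.

\begin{prop} \label{estimate}
Let $u \in C^\infty(\overline{G_2})$ solve $(\star_t)$ with $|u| \leq K$.  In the
boundary case assume that $u=0$ on $\{x_n=0\}$.  Then
\[
|u|_{2+\gamma;G_{1/2}} \leq C,
\]
where $\gamma \in (0,1)$ and $C$ depend only on $n$, $K$, $g$ and the chart.
\end{prop}

\begin{proof}
Enlarge $K$ so that $|\rho_t| \leq K$ for all $t$.  In coordinates Lemma
\ref{linear} reads $a^{ij}\del_i\del_jU + b^i\del_iU = qU$, with $b$ and $qU$
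bounded.  In the interior case we apply Theorem \ref{KS}(1) to $U$.  In the
boundary case $U$ equals a constant $U_0$ on $\{x_n=0\}$, and we apply it to the
odd extension of $U-U_0$.  This extension is $C^{1,1}$ and solves the reflected
equation almost everywhere.  Since $|u| \leq K$, in both cases
\begin{equation} \label{holder}
|u|_{\beta;G_1} \leq C.
\end{equation}

Fix a smooth orthonormal frame on the chart, and regard each $P_Y$, $Y \in
\Gamma$, as a tensor field with constant components in this frame.  By
\eqref{support} and $(\star_t)$,
\[
\inf_{Y\in\Gamma}\left\{\ip{P_Y}{W_t(u)} - c_Ye^{2u}\right\} = 0.
\]
Write $\ip{T(P_Y)}{\N^2u} = a_Y^{ij}\del_i\del_ju + b_Y^i\del_iu$.  By
\eqref{elliptic} the $a_Y$ are uniformly elliptic, and $a_Y$, $b_Y$ are bounded in
$C^1$, independently of $Y$.

Let $\frac12 \leq s<s'<1$.  Choose $\eta \geq 0$ in $C_c^\infty(B_{s'})$ with
$\eta=1$ on $B_s$ and $|\eta|_3 \leq C(s'-s)^{-3}$.  Multiplying the last
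displayed equation by $\eta$ gives
\[
\inf_{Y\in\Gamma}\left\{a_Y^{ij}\del_i\del_j(\eta u) + h_Y\right\} = 0,
\]
where
\[
h_Y = \eta\left(\ip{P_Y}{\rho_t+Q(du)} + b_Y^i\del_iu - c_Ye^{2u}\right)
- a_Y^{ij}\left(2\,\del_i\eta\,\del_ju + u\,\del_i\del_j\eta\right).
\]
Put $N(s) = 1+|u|_{2+\gamma;G_s}$.  Apply Theorem \ref{EK} to $\eta u$ on a fixed
smooth domain $D$ with $G_1 \subset D \subset G_2$, noting that $\eta u=0$ on
$\del D$.  As $h_Y$ is at most quadratic in $du$, we get
\[
N(s) \leq C(s'-s)^{-3}\left(1+|u|_{1;G_{s'}}\right)
\left(1+|u|_{1+\gamma;G_{s'}}\right).
\]
Now use \eqref{holder} and \eqref{interp}, whose constant on $G_{s'}$ is uniform
for $s' \in [\frac12,1]$ by scaling.  The result is
\[
N(s) \leq C(s'-s)^{-3}N(s')^{\theta}, \qquad
\theta = \frac{2+\gamma-2\beta}{2+\gamma-\beta} < 1.
\]
Let $m = 3/(1-\theta)$ and $S = \sup_{1/2 \leq s<1}(1-s)^mN(s)$, which is finite.
Taking $s'=(1+s)/2$ and using $m-3=m\theta$, we find $S \leq CS^\theta$.  Thus $S
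\leq C$, which bounds $N(\frac12)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dirichlet}]
Let $t_i \in \Omega$ converge to $t$.  Propositions \ref{C0} and \ref{estimate},
applied in finitely many charts, bound the corresponding solutions in
$C^{2,\gamma}(M)$ for some $\gamma>0$.  A subsequence converges in $C^2$ to a
$C^{2,\gamma}$ solution of $(\star_t)$ vanishing on $\del M$.  By Lemma
\ref{openness} this solution is smooth, so $\Omega$ is closed and $\Omega=[0,1]$.

Given smooth boundary values $\varphi$, extend them smoothly to $M$.  Solve
$(\star_1)$ with zero boundary values for the background metric $e^{2\varphi}g$,
and add $\varphi$ to the solution.  This solves $(\star_1)$ for $g$ with boundary
values $\varphi$.  The solution is unique by Proposition \ref{mp}, and
\eqref{shift} gives the theorem.
\end{proof}

\section{Proof of Theorem \ref{complete}}

From now on $t=1$ and $W=W_1$.  Fix $\delta_0 \leq 1$ such that $\{r \leq
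\delta_0\}$ is a collar on which $r$ is smooth.  For a function $\phi=\phi(r)$ on
the collar, the definition of $W$ and $|dr|=1$ give
\begin{equation} \label{radial}
W(\phi) = (n-1)\phi''g + (n-2)\left(\phi'^2-\phi''\right)(g-dr\otimes dr) + E.
\end{equation}
Here $E = \rho_1+\phi'\,T(\N^2r)$, so $|E| \leq C_0(1+|\phi'|)$ with $C_0$
depending only on $g$.

For $j=0,1,2,\dots$ let $u_j$ be the solution of $(\star_1)$ equal to $j$ on $\del
M$.  The sequence is increasing by Proposition \ref{mp}.  We denote its pointwise
limit by $u_\infty$, and first bound it from both sides.

\begin{lemma} \label{lower}
We have $\liminf_{x\to\del M}(u_\infty+\ln r) \geq \frac12\ln(n-1)$.
\end{lemma}

\begin{proof}
Let $0<\eps \leq \delta \leq \delta_0$.  On $\{r \leq \delta\}$ put $s=r+\eps \leq
2\delta$ and
\[
\phi = -\ln s - \delta^{-3/2}r.
\]
Then $\phi'^2 \geq \phi'' = s^{-2} \geq e^{2\phi}$ and $s^2(1+|\phi'|) \leq
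10\sqrt\delta$.  For small $\delta$ the number $\lambda = n-1-10C_0\sqrt\delta$ is
positive, and \eqref{radial} gives $W(\phi) \geq \lambda s^{-2}g \geq \lambda
e^{2\phi}g$.  So $\psi = \phi+\frac12\ln\lambda$ is a subsolution.  If $\delta$ is
small, independently of $\eps$, then on $\{r=\delta\}$
\[
\psi \leq -\ln\delta - \delta^{-1/2} + \tfrac12\ln(n-1) \leq \min_M u_0 \leq u_j.
\]
Also $\psi \leq j$ on $\del M$ for large $j$.  Proposition \ref{mp} gives $\psi
\leq u_j \leq u_\infty$ on $\{0<r<\delta\}$.  Let $\eps$, then $r$, then $\delta$
tend to zero.
\end{proof}

\begin{lemma} \label{upper}
There is a constant $K$ such that every solution $u$ of $(\star_1)$ on $M^\circ$
satisfies
\[
u+\ln r \leq K, \qquad \limsup_{x\to\del M}(u+\ln r) \leq \tfrac12\ln(n-1).
\]
\end{lemma}

\begin{proof}
Let $0<\eps<\delta \leq \delta_0$.  On $\{\eps<r<\delta\}$ put
\[
p = \frac{1}{r-\eps}, \qquad q = \frac{1}{\delta-r}, \qquad \phi = \ln(p+q).
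\]
Then $\phi'=q-p$ and $\phi''=p^2+q^2$, so $\phi'^2 \leq \phi'' \leq e^{2\phi}$.
Since $e^\phi \geq 1/\delta \geq 1$, we also have $1+|\phi'| \leq 2\delta
e^{2\phi}$.  By \eqref{radial}, $W(\phi) \leq \lambda e^{2\phi}g$ with $\lambda =
n-1+2C_0\delta$.  So $\phi+\frac12\ln\lambda$ is a supersolution, and it tends to
$+\infty$ at $r=\eps$ and at $r=\delta$.  Applying Proposition \ref{mp} and
letting $\eps \to 0$, we obtain
\[
re^u \leq \frac{\delta}{\delta-r}\sqrt{n-1+2C_0\delta}
\qquad \text{on } \{0<r<\delta\}.
\]
Letting $r$ and then $\delta$ tend to zero proves the second claim.  Taking
$\delta=\delta_0$ proves the first on $\{r \leq \delta_0/2\}$, and comparison with
a large constant proves it on $\{r>\delta_0/2\}$.
\end{proof}

The next lemma is needed only for uniqueness.  If $re^v$ were very small
somewhere, the minimum point argument of the Ahlfors--Yau Schwarz lemma would
produce a chain of points along which it decays geometrically.  The Harnack
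inequality shows that such a chain has finite length.

\begin{lemma} \label{blowup}
Let $v$ solve $(\star_1)$ on $M^\circ$, and suppose that $\hat g=e^{2v}g$ is
complete.  Then $z=v+\ln r$ is bounded below.  In particular $v \to +\infty$ at
$\del M$.
\end{lemma}

\begin{proof}
Let $\delta$ be small, let $0<r(x)<\delta$, and put $R=r(x)/4$.  The ball
$B_{2R}(x)$ of the metric $g$ lies in the collar, and $2R \leq r \leq 6R$ on it.
In normal coordinates at $x$ for $R^{-2}g$ this ball is $B_2$.  There $R^{-2}g$
tends to the Euclidean metric in $C^2$ as $\delta \to 0$, uniformly in $x$.  All
constants below are independent of $x$.

The function $\tilde v=v+\ln R$ solves $(\star_1)$ for the background metric
$R^{-2}g$, and $\tilde v \leq z \leq K$ by Lemma \ref{upper}.  Apply Lemma
\ref{linear} to $\tilde v$, and then Theorem \ref{KS}(2).  On $B_R(x)$ this gives
$\tilde v \leq \tilde v(x)+C$ if $\alpha>0$, and $K+1-\tilde v \geq
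C^{-1}(K+1-\tilde v(x))$ if $\alpha=0$.  In either case $\tilde v \leq C+c\,z(x)$
for some $c>0$.  Measuring radial segments in $\hat g = e^{2\tilde v}R^{-2}g$, we
get
\begin{equation} \label{short}
d_{\hat g}(x,y) \leq Ce^{c\,z(x)} \qquad \text{for all } y \in \overline{B_R(x)}.
\end{equation}

Next we claim that if $\delta$ and $\mu>0$ are small and $z(x)<-1$, then
\begin{equation} \label{descent}
z(y) \leq z(x)-\mu \qquad \text{for some } y \in \del B_R(x).
\end{equation}
On $B_R(x)$ put $\chi=d_g(x,\cdot)^2/R^2$ and $\phi=-\ln r-\mu\chi$.  We have
$r|d\chi|+r^2|\N^2\chi| \leq C$, so \eqref{radial} applied to $-\ln r$ gives
\[
r^2\,W(\phi) \geq (n-1-C\delta-C\mu)\,g \geq \tfrac12 g
\]
for small $\delta$ and $\mu$, which we now fix.  Let $y$ minimize $v-\phi =
z+\mu\chi$ on $\overline{B_R(x)}$, so that $z(y)+\mu\chi(y) \leq z(x)<-1$.  If $y$
were an interior point, we would have $W(v) \geq W(\phi)$ at $y$.  Then
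$e^{2z}=r^2f(W(v)) \geq \frac12$ at $y$, contrary to $z(y)<-1$.  Hence
$\chi(y)=1$, which proves \eqref{descent}.

Suppose that $z$ is not bounded below.  Choose $x_0$ with $z(x_0)<-1$ and
$z(x_0)<\min_{\{r \geq \delta\}}z$.  Every point where $z \leq z(x_0)$ lies in
$\{r<\delta\}$, so we may apply \eqref{descent} repeatedly.  By \eqref{short} the
resulting points satisfy
\[
z(x_i) \leq z(x_0)-i\mu, \qquad d_{\hat g}(x_i,x_{i+1}) \leq Ce^{-c\mu i}.
\]
They form a Cauchy sequence for $\hat g$, and so converge in $M^\circ$.  This is
impossible, since $z$ is continuous and $z(x_i) \to -\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
By Lemma \ref{upper} we have $u_0 \leq u_j \leq K-\ln r$.  Proposition
\ref{estimate} in interior charts then shows that $u_j \to u_\infty$ locally in
$C^2$, with local $C^{2,\gamma}$ bounds.  So $u_\infty$ solves $(\star_1)$ on
$M^\circ$, and it is smooth by Lemma \ref{openness}.  Lemmas \ref{lower} and
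\ref{upper} give
\[
\lim_{x\to\del M}(u_\infty+\ln r) = \tfrac12\ln(n-1).
\]
In particular $e^{2u_\infty}g \geq c\,r^{-2}g$ for some $c>0$, so this metric is
complete.  By \eqref{shift} we have proved existence and \eqref{asymp}.

Let $v$ be any solution of $(\star_1)$ on $M^\circ$ with $e^{2v}g$ complete.  By
Lemma \ref{upper}, $\limsup(v-u_\infty) \leq 0$ at $\del M$, so $v \leq u_\infty$
by Proposition \ref{mp}.  By Lemma \ref{blowup} and Proposition \ref{mp}, $v \geq
u_j$ for every $j$.  Therefore $v=u_\infty$.
\end{proof}

\section{Remarks on other curvature functions}

\begin{rmk}
Apart from the properties of $f$ listed in section 2, we used $\sigma_k$ only to
check that $Z \in \del\Gamma$.  Let $(f,\Gamma)$ be any orthogonally invariant
pair with those properties, where $f>0$ exactly on $\Gamma$ and $\Gamma_n^+
\subset \Gamma \subset \Gamma_1^+$.  There is a number $\nu \in [0,n-1]$ with
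$\operatorname{diag}(-\nu,1,\dots,1) \in \del\Gamma$, denoted $\mu_\Gamma^+$ in
\cite{DN}.  The choice $\alpha=(n-2)\nu/(n-1+\nu)$ again gives $Z \in \del\Gamma$.
Hence both theorems hold, with the same proofs, for the equation $f(-\hat
g^{-1}\Ric(\hat g))=1$.  The limit in \eqref{asymp} is then $\frac12\ln(n-1)$.
\end{rmk}

\begin{rmk}
The argument depends on the Laplacian in the transformation law of the Ricci
tensor, which is the source of \eqref{elliptic}.  The Schouten tensor has no such
term, and the solutions of the corresponding problem need not be differentiable;
see \cite{DN} and the references there.
\end{rmk}

\end{document}
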